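\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\title{Polynomial bounds for closed geodesics\\ on hyperelliptic translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Masur, every translation surface carries cylinders of closed
geodesics, and their number grows quadratically with length. The known
effective forms of these theorems depend doubly exponentially on the genus.

We prove that on hyperelliptic surfaces the dependence is polynomial. Every
such surface of area $1$ and genus $g$ has a cylinder whose height and area are
at least $g^{-A}$, where $A$ is an absolute constant. This is optimal up to the
value of $A$, and it gives Masur's quadratic lower bound with polynomial
constants. The same holds for all quadratic differentials on the sphere.
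\end{abstract}

\section{Introduction}

\subsection{Cylinders on the torus}

A flat torus of area $1$ is a single cylinder in each periodic direction. By
Minkowski's theorem one of these cylinders has circumference at most
$2/\sqrt\pi$. If $s$ is the length of the shortest closed geodesic, the number
$N_{\rm cyl}(L)$ of cylinders of circumference at most $L$ exceeds $cL^2$ as
soon as $L\geqslant C/s$, with absolute constants $c$ and $C$.

\subsection{Cylinders on translation surfaces}

In higher genus even the existence of a cylinder is a theorem, due to Masur
\cite{Ma86}. He also proved \cite{Ma88,Ma90} that $N_{\rm cyl}(L)$ lies between
two positive multiples of $L^2$ for large $L$.

Much is known about the limiting behaviour. Eskin and Masur \cite{EM} obtained
asymptotics for almost every surface, with a coefficient called the
Siegel--Veech constant. Eskin, Mirzakhani and Mohammadi \cite{EMM} obtained
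averaged asymptotics for every surface, and Solan \cite{So} has announced a
resolution of Forni's conjecture, which is the key to removing the average.
Leli\`evre \cite{Le} recovered the constant of $\mathcal H(2)$ as a limit of
constants of square-tiled surfaces, and Dozier \cite{Do} proved such convergence
in general. On hyperelliptic loci, the area-weighted constant is given by an
explicit formula of Eskin, Kontsevich and Zorich \cite{EKZ}.

None of these results says how long one must wait, on a given surface, for the
first cylinder. Effective bounds are due to Smillie \cite{Sm} and Vorobets
\cite{Vo}. On a surface of area $1$ whose cone angles add up to $2\pi m$,
Vorobets finds a cylinder of circumference at most $2^{2^{4m}}$, and the
constant in his quadratic lower bound is also doubly exponentially small. Such
proofs make saddle connections short one at a time, and lose a power at each
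step. In the hyperelliptic components of strata, cylinders can be found
combinatorially \cite{Ng}, but these components contain only the hyperelliptic
surfaces with one zero or two conjugate zeros.

\subsection{Setting and main results}

A \emph{half-translation sphere} is a sphere with the flat metric of a quadratic
differential having at most simple poles. Its \emph{complexity} $n\geqslant4$ is
the number of singular points, marked points included. A translation surface of
genus $g\geqslant 2$ is \emph{hyperelliptic} if the underlying curve is; we
define its complexity as $n=3g+1$. No condition is imposed on the zeros.

\begin{Theorem}\label{main}
There is an absolute constant $A$ with the following property. Every
half-translation sphere, and every hyperelliptic translation surface, of area
$1$ and complexity $n$ has a cylinder whose height and area are both at least
$n^{-A}$. In particular it has a regular closed geodesic of length at most
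$n^A$.
\end{Theorem}

\begin{Theorem}\label{count}
There is an absolute constant $A'$ such that, on any surface as in
Theorem~\ref{main}, with shortest saddle connection of length $s$,
\[
N_{\rm cyl}(L)\geqslant n^{-A'}L^2\qquad\text{for all } L\geqslant n^{A'}/s .
\]
\end{Theorem}

\begin{Remark}
Theorem~\ref{main} is uniform over moduli space: the surface may be arbitrarily
degenerate. A power of $n$ is necessary. The staircase of $2g-1$ squares is
hyperelliptic and has a single vertex, so in area $1$ all its cylinders have
height at most $(2g-1)^{-1/2}$.
\end{Remark}

\begin{Remark}
We do not obtain a polynomial bound for non-hyperelliptic translation surfaces.
The proof uses genus zero in an essential way.
\end{Remark}

\subsection{The method and its sources}

We treat the curvature of the sphere as an electric charge and spread it out at
a well-chosen scale. Its energy is then large. Next we apply a Teichm\"uller
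deformation, damped near the singular points. The energy is a harmonic function
of the deformation parameter. If there is no wide cylinder, the charge can be
neutralised cheaply along straight lines in every direction, so the energy is
small near the boundary of the parameter disc. This contradicts the maximum
principle.

The starting point was the genus zero formula of \cite{EKZ}, in whose proof the
determinant of the Laplacian plays a role similar to that of our energy. The
use of harmonic functions along a holomorphic motion goes back to Astala
\cite{As}. The merging of charged discs and the lower bound for the energy are
modelled on the vortex ball construction of Jerrard and Sandier \cite{Je,Sa}.

\section{Preliminaries}

Let $S$ be a half-translation sphere with $n$ singular points. Directions on $S$
are defined modulo $\pi$.

\subsection{Systems of discs}

A \emph{system} is a family of disjoint closed topological discs with polygonal
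boundaries, such that each disc contains a singular point, their interiors
contain all singular points, and together they cover less than half of the area.
A system has at most $n$ discs.

For a disc $U$ let $p(U)$ be its perimeter. Let $K(U)\in\pi\mathbb Z$ be its
curvature, the sum of $2\pi-(\text{cone angle})$ over its singular points. Call
$U$ \emph{charged} if $K(U)\neq0$ and \emph{neutral} otherwise. The total
curvature is $4\pi$, so some disc is charged.

Once a system is fixed, \emph{lengths and areas are measured outside its discs}.
Distances refer to the resulting pseudo-metric $d$, for which each disc is a
single point.

Discs can be \emph{merged} along paths joining them: discard parts of the paths
so that no cycle remains, and thicken slightly. This gives a new system. Up to
an arbitrarily small error, the perimeter of a new disc is at most the sum of
the perimeters it absorbs plus twice the length of the paths it absorbs.

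The following is a form of Fiala's inequality \cite{Fi}.

\begin{Lemma}\label{fiala}
Let $D_0$ be a union of $j$ points or discs of the system, and let
$D_s=\{d(\cdot,D_0)\leqslant s\}$. Let $\ell(s)$ be the length of $\partial D_s$
and $P(s)$ the total perimeter of the discs in $D_s$. For almost every $s$ with
$D_s\ne S$,
\[
\ell(s)\leqslant P(s)+\int_0^s\bigl(2\pi j-K(D_u)\bigr)\,du .
\]
The area of $D_s$ is $\int_0^s\ell$.
\end{Lemma}

\begin{proof}
The boundary consists of segments and circular arcs meeting at reflex corners.
A corner of turning angle $-\beta$ contributes $-2\tan(\beta/2)\leqslant-\beta$
to $\ell'$. So $\ell'$ is at most the total turning of the boundary, which is
$2\pi\chi(D_s)-K(D_s)\leqslant2\pi j-K(D_s)$. The length jumps upwards only when
a disc is absorbed, and then by at most its perimeter. The last assertion is the
coarea formula.
\end{proof}

\subsection{Boxes}

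Along the boundary of a neutral disc the flat frame has winding number zero. It
therefore extends over the disc as a smooth nondegenerate frame; fix such an
extension. Each direction now defines a nonsingular foliation outside the
charged discs, and any two of these foliations are transverse. Their
\emph{leaves} are straight outside the discs.

By the Poincar\'e--Bendixson theorem, leaves exit a small neighbourhood of a
neutral disc in bounded time. Hence leaf segments of bounded length that stay
away from the charged discs form a relatively compact family.

Call some direction vertical. A \emph{box} $B$ is an embedded square whose
horizontal and vertical \emph{cross-segments} are segments of horizontal and
vertical leaves. A cross-segment is \emph{clean} if it misses all discs. The
\emph{clean set} of $B$ consists of the points whose two cross-segments are
clean. Let $t=t(B)$ be the total perimeter of the discs meeting $B$.

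For $y\in B$ let $\xi(y)$ be the transverse measure of the clean vertical
cross-segments to the left of $y$. Let $\eta(y)$ be that of the clean horizontal
cross-segments below $y$. These coordinates are Euclidean up to an error $t$.

\begin{Lemma}\label{box}
\begin{enumerate}
\item[(i)] Along an arc of leaf in $B$ of length $\lambda$, at angle $\beta$
with the horizontal, $\xi$ varies by an amount between $\lambda|\cos\beta|-t$
and $\lambda|\cos\beta|$. The same holds for $\eta$ with $\sin\beta$.
\item[(ii)] Along any path in $B$, $\xi$ and $\eta$ vary by at most its length.
So $B$ contains the ball of radius $r$ about any point whose coordinates differ
from those of the sides by more than $r$.
\item[(iii)] On the clean set, the area element is $d\xi\,d\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A non-vertical arc of leaf meets each vertical cross-segment at most once.
Consider its points outside the discs whose vertical cross-segment is not clean,
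and slide each of them vertically to a first disc. This map is injective and
preserves transverse measure, so these points have transverse measure at most
$t$. This proves (i). The other assertions follow from the definitions.
\end{proof}

In particular, parallel cross-segments have the same length up to $t$. We use
this below, without further comment, to locate a box while it is being enlarged.

\begin{Lemma}\label{grow}
Start from a box or a segment of leaf, and push its sides outwards continuously.
As long as the cross-segments have bounded length and stay away from the charged
discs, this can be continued until the box touches itself. At that moment it
contains a closed leaf joining two opposite sides.
\end{Lemma}

\begin{proof}
Continuation follows from the compactness noted above. At the first contact we
have an immersed square, embedded in its interior, and two boundary points
$y\ne y'$ with the same image. The frames of the square at $y$ and $y'$ are
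equal or opposite.

Suppose they are opposite. Move $y$ and $y'$ towards each other vertically at
equal speeds, until they lie on the same horizontal cross-segment, and then
horizontally. Their images remain equal until they meet. This contradicts local
injectivity.

So the frames are equal. Since the interior is embedded, $y$ and $y'$ lie on
opposite sides. Rotate the leaf issuing from $y$ through the quadrant containing
$y'$. By continuity it passes through $y'$ for some direction, and its image is
a closed leaf.
\end{proof}

\subsection{A closing lemma}

A closed leaf may pass through discs, so it need not be a geodesic of $S$. Put
$\tau=10^{-8}$ and $\varepsilon_0=\tau^2$. Call a closed leaf $\gamma$
\emph{$h$-light} if no charged disc lies within distance $h$ of it and
\[
\sum_{d(U,\gamma)\leqslant h}\sqrt{p(U)}\leqslant\varepsilon_0\sqrt h .
\]

\begin{Lemma}\label{closing}
If there is an $h$-light closed leaf, then $S$ has a cylinder of height at least
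$hn^{-A_0}$, with $A_0$ absolute.
\end{Lemma}

\begin{proof}
Call \emph{nearby} the discs within distance $h$ of $\gamma$. If there are none,
$\gamma$ lies in a cylinder of height at least $h$. Otherwise we find an
$h'$-light closed leaf, with $h'\geqslant\tau^2h$, having at most half as many
nearby discs. At most $1+\log_2n$ such steps prove the lemma.

The nearby discs have total perimeter $t\leqslant\tau^4h$. Suppose numbers
$f(U)$ are attached to some of them, and let $h'\leqslant\tau h$. By averaging,
there is $s\in[0,h/100]$ such that the discs with $|f(U)-s|\leqslant10h'$ account
for a fraction at most $10^4h'/h$ both of the number of nearby discs and of
$\sum\sqrt{p(U)}$. Since $10^4(h'/h)\sqrt h\leqslant\sqrt{h'}$, it suffices to
find a closed leaf whose $h'$-neighbourhood meets only these discs.

\emph{Case 1: $\gamma$ has length $\ell\geqslant\tau h$.} Take $h'=\tau^2h$ and
let $\gamma$ be vertical. Cut $\gamma$ at a point and widen it into a box of
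half-width $h/8$. The top and bottom sides lie on one horizontal segment
$\sigma$. There is no other self-contact. Indeed, contacts with opposite frames
are excluded as in Lemma~\ref{grow}, and the remaining ones are excluded because
$\gamma$ separates the sphere.

For $y$ in this collar, let $u(y)$ be the signed length of the horizontal
segment from $\gamma$ to $y$. Wherever we cut, $u$ agrees with $\xi-\xi(\gamma)$
up to $t$. For a disc meeting $\{|u|\leqslant h/10\}$, let $f(U)$ be one of the
values of $u$ on it, and choose $s$ as above.

Start at a point of $\sigma$ where $u=s$, and follow once around the collar the
leaf at angle $\beta$ with the vertical. By Lemma~\ref{box}(i), $u$ changes by
$(\ell+O(t))\tan\beta+O(t)$. By continuity the leaf closes up for some
$\beta=O(t/\ell)$. This gives a closed leaf $\gamma'$ along which $u=s+O(t)$.

Given a point of $\gamma'$, cut the collar half-way round from it. As
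$\ell\gg h'$, Lemma~\ref{box}(ii) shows that $|u-s|\leqslant h'+O(t)$ on the ball
of radius $h'$ about that point. So $\gamma'$ is as required.

This argument applies equally to any closed leaf of length at least $\tau h$
lying within distance $h/4$ of $\gamma$.

\emph{Case 2: $\gamma$ has length less than $\tau h$.} Take $h'=\tau h$ and
$f(U)=d(U,\gamma)$, and choose $s$. Some charged disc is farther than $h$ from
$\gamma$, so there is a point $x$ at distance $s$ from $\gamma$. Grow a box about
$x$ until its half-sides are $h'$. If it touches itself, Lemma~\ref{grow} gives
a closed leaf within distance $3h'$ of $x$, and this leaf is as required.

Otherwise continue towards half-sides $h/10$. A box of that size would contain
$\gamma$, whereas a box contains no closed leaf. So the box touches itself. We
get a closed leaf of length at least $2h'-t\geqslant\tau h$ within distance $h/4$
of $\gamma$, to which Case~1 applies.
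\end{proof}

\section{Estimates at a well-chosen scale}

Let $S$ have area $1$, and let $R$ be a large absolute constant, chosen last.
The constants $c$, $C$ and those implied by $O(\cdot)$ are absolute and do not
depend on $R$.

\subsection{Choice of the scale}

Put $\psi(u)=u+\sqrt u$, a subadditive function. The \emph{cost} of a system at
scale $\delta$ is
\[
\#\{\text{charged discs}\}+\sum_U\psi\bigl(p(U)/\delta\bigr).
\]
Let $k(\delta)$ be its infimum over all systems. This is a nonincreasing function
of $\delta$ with values in $[1,n]$. Among the scales $R^{-j}/2$, $j\geqslant1$,
we can therefore find $\delta$ with
\begin{equation}\label{scale}
n^{-A_1}\leqslant\delta\leqslant\tfrac12,\qquad k(\delta)\leqslant1.01\,k(R\delta),
\end{equation}
where $A_1$ depends only on $R$.

Fix a system whose cost $k$ at scale $\delta$ is within $0.01$ of $k(\delta)$.
Let $m$ be its number of charged discs. \emph{Rescale the metric so that
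$\delta=1$.} Then $\sum p(U)\leqslant k$ and $\sum\sqrt{p(U)}\leqslant k$, and
every system has cost at least $0.98k$ at scale $R$.

\begin{Lemma}\label{system}
If $R$ is large, then:
\begin{enumerate}
\item[(i)] $m\geqslant0.9k$ and $m\geqslant2$;
\item[(ii)] $\sum_U|K(U)|\leqslant Ck$;
\item[(iii)] at least $m/2$ charged discs are at distance at least $\sqrt R$ from
all other charged discs.
\end{enumerate}
\end{Lemma}

\begin{proof}
At scale $R$ our system costs at most $m+k/\sqrt R$, so $m\geqslant0.9k$. If
$m=1$, then $k\leqslant2$ and the charged disc has curvature $4\pi$.
Lemma~\ref{fiala} about this disc gives $\ell(s)\leqslant2-2\pi s$. The area
outside the discs is then less than $1$, whereas it exceeds
$1/(2\delta^2)\geqslant2$. This proves (i).

Two charged discs are at distance at least $1/10$, since otherwise merging them
would lower the cost by at least $1-\psi(1/5)>0.3$. So the open balls of radius
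$1/20$ about the charged discs are disjoint. In the ball about $U$,
Lemma~\ref{fiala} gives $K(U)\leqslant2\pi+20P$, where $P$ is the total perimeter
in that ball. The positive curvatures therefore add up to $O(k)$. The total
curvature is $4\pi$, so (ii) follows.

If (iii) fails, join each offending disc to another charged disc by a path of
length less than $\sqrt R$, and merge. At most $3m/4$ charged discs remain. The
new discs number at most $m$ and have total perimeter at most $4k\sqrt R$. By
Cauchy--Schwarz, the cost at scale $R$ is at most $3k/4+O(kR^{-1/4})$, a
contradiction.
\end{proof}

Put $b=10^{-3}$. We use two more absolute constants: $a$ is small compared with
$b$, and $\varepsilon$ is small compared with $a$ and $\varepsilon_0$. They are
fixed in this order by the local geometric arguments below, and the constants in
bounds of the form $Ck$ may depend on them. Until the end of
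Section~\ref{lower} we assume:
\begin{equation}\tag{$*$}
\text{there is no $h$-light closed leaf with } b/4\leqslant h\leqslant1/2 .
\end{equation}

\subsection{A weight}

Let $H$ be the set of points $x$ that are within distance $1$ of a charged disc,
or satisfy $\sum_{d(x,U)\leqslant1}\sqrt{p(U)}>\varepsilon$. Choose a maximal
family of points of the second kind with mutual distances greater than $2$.
These points and the charged discs will be called \emph{centres}.

There are $O(k)$ centres, and $H$ lies within distance $2$ of them. By Lemmas
\ref{fiala} and \ref{system}(ii),
\begin{equation}\label{area}
\operatorname{area}\{d(\cdot,H)\leqslant5\}\leqslant Ck .
\end{equation}

Let $x\notin H$. By ($*$) and Lemma~\ref{grow}, $x$ is the centre of a box of
half-sides $1/10$ in any direction, with $t\leqslant\varepsilon^2$. So the ball
of radius $r$ about $x$ has area comparable to $r^2$ for
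$\varepsilon\leqslant r\leqslant1/20$. The lower bound comes from
Lemma~\ref{box} and the upper bound from Lemma~\ref{fiala}.

\begin{Lemma}\label{weight}
There is a function $w\colon S\to(0,1]$ taking finitely many values such that:
\begin{enumerate}
\item[(i)] $w=1$ within distance $3$ of $H$;
\item[(ii)] $w(x)\leqslant C w(x')$ whenever $d(x,x')\leqslant b$, with $C$
independent of $a$ and $\varepsilon$;
\item[(iii)] $\sum_{d(x,U)\leqslant b}\sqrt{p(U)}\leqslant\varepsilon w(x)$ for
$x\notin H$;
\item[(iv)] $\int_{S\setminus H}w\leqslant Ck$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a maximal $b$-separated subset of $S\setminus H$, and join two of its points
when their distance is at most $4b$. By the area estimate for balls, the degrees
of this graph are bounded by an absolute constant $\Delta$.

For a vertex $v$, put $w_0(v)=1$ if $d(v,H)\leqslant4$. Otherwise put
\[
w_0(v)=\varepsilon^{-1}\sum_{d(v,U)\leqslant2b}\sqrt{p(U)}\leqslant1 .
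\]
There are $O(k)$ vertices of the first kind, by \eqref{area}. Each disc
contributes to at most $\Delta+1$ vertices of the second kind. Hence
$\sum w_0=O(k)$.

Using the graph distance, define
\[
w(v)=\max_{v'}\,w_0(v')\,(2\Delta)^{-\operatorname{dist}(v,v')} .
\]
Then $\sum w\leqslant2\sum w_0$. Every component of the graph has a vertex near
$H$, so $w>0$. Extend $w$ to $S\setminus H$ by its value at a nearest vertex, and
to $H$ by $1$. The four properties follow.
\end{proof}

\subsection{Coverings by boxes}\label{cover}

Fix a vertical direction. Let $d(x,H)>1.9$ and $a\leqslant r\leqslant b/100$. Let
$I$ be the vertical segment through $x$ on which the integral of $w$ with respect
to length equals $r$ on each side of $x$. It may be very long, but by
Lemma~\ref{weight}(i) it stays at distance more than $1.8$ from $H$.

A disc within distance $b/2$ of $I$ is within distance $b$ of all points of a
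subsegment of length $r$. Integrating Lemma~\ref{weight}(iii) along $I$ gives
\[
\sum_{d(U,I)\leqslant b/2}\sqrt{p(U)}\leqslant2\varepsilon .
\]
A closed leaf within distance $b/4$ of $I$ would thus be $(b/4)$-light. By ($*$)
and Lemma~\ref{grow}, $I$ widens to a box $B(x,r)$ of half-width $r$, with
$t\leqslant4\varepsilon^2$. The same construction with $w$ replaced by $1$ gives
\emph{square boxes}.

In $B(x,b/100)$ use the coordinates $\xi$ and $\int w\,d\eta$, where $w$ is read
on the vertical axis. Let $a\leqslant r\ll b$. By Lemmas \ref{box} and
\ref{weight}(ii), any box $B(x',r)$ meeting $B(x,r)$ is in these coordinates a
rectangle with sides at most $Cr$, and $x'$ is at distance at least $r/C$ from
its sides. The errors $O(\varepsilon^2)$ are negligible compared with $r$.

Vitali's argument therefore applies. Given a compact set
$F\subset\{d(\cdot,H)>1.9\}$, choose a maximal family of points $x_i\in F$ with
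the $B(x_i,a)$ disjoint. For suitable constants $C_1\ll C_2$, we obtain boxes
\[
B(x_i,C_1a)\subset B_i\subset B(x_i,2C_1a),\qquad B_i^*=B(x_i,C_2a),
\]
with the following properties.
\begin{itemize}
\item The interiors of the $B_i$ cover $F$.
\item The sides of the $B_i$ are clean and in general position. This is possible
by Lemma~\ref{box}(i).
\item Each $B_i$ meets $O(1)$ others, and these lie in $B_i^*$.
\item The $B_i^*$ have bounded overlap.
\end{itemize}
Two sides of these boxes meet at most once, as one sees inside $B_i^*$.

We also need a Poincar\'e inequality. Let $B$ be one of the boxes $B(x,r)$ with
$r$ comparable to $a$. Let $\nu_B$ be the probability measure proportional to
$w\cdot\text{area}$ on its clean set. For a smooth function $\varphi$, let
$\varphi_x$ and $\varphi_y$ be its horizontal and vertical derivatives, and put
\[
G=w|\varphi_x|+|\varphi_y| .
\]

Two points of the clean set are joined by a path in the vertical cross-segment of
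the first and the horizontal cross-segment of the second. Under $\nu_B$, the
vertical cross-segment has density $O(1)$ and the horizontal one has density
$O(w)$, with respect to transverse measure. Averaging over both points gives
\[
\int|\varphi-\nu_B(\varphi)|\,d\nu_B\leqslant C\int_BG .
\]

If $B'\subset B$ is a second such box, the clean set of $B$ carries at least half
of $\nu_{B'}$, because $t\ll a$. On that set $\nu_{B'}\leqslant C\nu_B$.
Consequently
\begin{equation}\label{poincare}
|\nu_{B'}(\varphi)-\nu_B(\varphi)|\leqslant C\int_BG .
\end{equation}
If $w=1$ on $B$, this also holds for a square box $B'\subset B$ in another
direction. Indeed $G$ is then comparable to $|\nabla\varphi|$, and the complement
of the clean set of $B$ has area $O(t)$.

\subsection{The charge and its energy}

Cover $\{d(\cdot,H)\geqslant2\}$ in this way by square boxes in one fixed
direction, and let $Y$ be their union. It is a compact surface containing no
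charged disc. Its boundary is polygonal, misses all discs, and lies in
$\{1.9<d(\cdot,H)<2\}$. Each ball of radius $b$ meets $O(1)$ edges of
$\partial Y$.

Choose a point $\infty$ in a charged disc; Section~\ref{lower} will specify which
one. For an oriented simple closed curve $\gamma$ in the plane
$S\setminus\{\infty\}$, let $\iota(\gamma)=1$ if it is counterclockwise and
$\iota(\gamma)=-1$ otherwise.

Let $Z\subset Y$ be a compact subsurface whose boundary misses the discs. Then
$\chi(Z)=\sum_{\gamma\subset\partial Z}\iota(\gamma)$, and $Z$ has total
curvature zero. The Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\sum_{\gamma\subset\partial Z}\bigl(\operatorname{turning}(\gamma)-2\pi\iota(\gamma)\bigr)=0 .
\end{equation}

Define a charge $Q$ on the vertices of $\partial Y$ as follows. Each vertex
receives its turning angle. On each component $\gamma$ of $\partial Y$, one
vertex receives in addition $-2\pi\iota(\gamma)$. By \eqref{GB} the total charge
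is zero.

\begin{Lemma}\label{cut}
Let $Z$ be the intersection of $Y$ with a finite union of boxes having clean
sides, in general position with each other and with $\partial Y$. If $\partial Z$
has $q$ vertices other than those of $\partial Y$, then $|Q(Z)|\leqslant Cq$.
\end{Lemma}

\begin{proof}
Compare $Q(Z)$ with the left side of \eqref{GB}. The components of $\partial Y$
contained in $Z$ contribute equally to both, and so do the turning angles at all
vertices of $\partial Y$ in $Z$. What remains comes from the $q$ new vertices,
the other components of $\partial Z$, and the components of $\partial Y$ partly
contained in $Z$. Each of these components contains a new vertex.
\end{proof}

For a vertex $v$ of $\partial Y$, let $\nu_v$ be the measure $\nu_B$ of the square
box $B$ of half-side $a$ about $v$, in the fixed direction. Put
\[
\widetilde Q=\sum_vQ(v)\,\nu_v .
\]
This is a signed measure with bounded density and total mass zero.

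For $|z|<1$ consider the Beltrami coefficient which, in a flat coordinate
$\zeta$, is
\[
\mu_z=z\,(1-w)\,\frac{d\bar\zeta}{d\zeta}
\]
outside the discs, and which vanishes on the discs. It is well defined because
changes of flat coordinate have derivative $\pm1$. Let $\mathcal D_z$ be the
Dirichlet integral for the resulting conformal structure on $S$. Define the
\emph{energy}
\[
E(z)=\sup_\varphi\frac{\widetilde Q(\varphi)^2}{\mathcal D_z(\varphi)} .
\]
By density, one may take $\varphi$ either smooth or Lipschitz.

\begin{Lemma}\label{harmonic}
The function $E$ is harmonic on the unit disc.
\end{Lemma}

\begin{proof}
By the theorem of Ahlfors and Bers \cite{AB}, there are quasiconformal
homeomorphisms $f_z\colon S\to\mathbb{CP}^1$ with coefficients $\mu_z$ and with
$f_z(\infty)=\infty$, such that $z\mapsto f_z(x)$ is holomorphic for every $x$.
They and their inverses are H\"older continuous, locally uniformly in $z$. Since
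$\widetilde Q$ has total mass zero,
\[
E(z)=-\frac1{2\pi}\iint\log|f_z(x)-f_z(x')|\,d\widetilde Q(x)\,d\widetilde Q(x') .
\]
For $x\ne x'$ the integrand is harmonic in $z$. The H\"older bounds justify
integrating it.
\end{proof}

\subsection{An upper bound for the energy}

\begin{Lemma}\label{upper}
We have $E(0)\leqslant Ck$.
\end{Lemma}

\begin{proof}
Fix any vertical direction, and a smooth function $\varphi$. We first show that
\begin{equation}\label{key}
|\widetilde Q(\varphi)|\leqslant C\int_{S\setminus H}\bigl(w|\varphi_x|+|\varphi_y|\bigr).
\end{equation}

Cover $Y$ by boxes $B_i$ as in Section~\ref{cover}, with the weight $w$ and in
general position with $\partial Y$. Each $\partial B_i$ meets $\partial Y$ in
$O(1)$ points. Put $\varphi_i=\nu_{B(x_i,a)}(\varphi)$. For a vertex $v$ of
$\partial Y$, put $\hat\varphi(v)=\max\{\varphi_i:v\in B_i\}$.

By \eqref{poincare}, $|\varphi_i-\varphi_j|\leqslant C\int_{B_i^*}G$ whenever
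$B_i$ meets $B_j$. Since $w=1$ near $\partial Y$, we also have
$|\varphi_i-\nu_v(\varphi)|\leqslant C\int_{B_i^*}G$ whenever $v\in B_i$. By
bounded overlap, it suffices to bound $\sum_vQ(v)\hat\varphi(v)$.

For $u\in\mathbb R$ let $Z_u=Y\cap\bigcup_{\varphi_i>u}B_i$. A vertex $v$ lies in
$Z_u$ exactly when $\hat\varphi(v)>u$. As the total charge is zero,
\[
\sum_vQ(v)\hat\varphi(v)=\int_{\mathbb R}Q(Z_u)\,du .
\]
Consider a vertex of $\partial Z_u$ that is not a vertex of $\partial Y$. It lies
on the boundary of a box $B_i$ with $\varphi_i>u$. Since the interiors of the
boxes cover $Y$, it also lies in a box $B_j$ with $\varphi_j\leqslant u$. Each
pair $(i,j)$ accounts for $O(1)$ such vertices. By Lemma~\ref{cut},
\[
\int_{\mathbb R}|Q(Z_u)|\,du\leqslant C\sum_{B_i\cap B_j\ne\emptyset}|\varphi_i-\varphi_j|
\leqslant C\int_{S\setminus H}G .
\]
This proves \eqref{key}.

Now choose $\rho\in(0,1)$ with $1-\rho\leqslant\min w$, and let $|z|=\rho$. In a
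suitably rotated flat coordinate, $\mu_z$ is the real number
$\kappa=\rho(1-w)$, and $w\leqslant1-\kappa\leqslant2w$. In that coordinate,
\[
\mathcal D_z(\varphi)\geqslant\int_{S\setminus H}
\Bigl(\frac{1-\kappa}{1+\kappa}\,\varphi_x^2+\frac{1+\kappa}{1-\kappa}\,\varphi_y^2\Bigr)
\geqslant\frac12\int_{S\setminus H}\Bigl(w\varphi_x^2+\frac{\varphi_y^2}{w}\Bigr).
\]
Apply \eqref{key} in this direction, then Cauchy--Schwarz and
Lemma~\ref{weight}(iv). We get
$\widetilde Q(\varphi)^2\leqslant Ck\,\mathcal D_z(\varphi)$.

So $E\leqslant Ck$ on the circle $|z|=\rho$. Lemma~\ref{harmonic} and the maximum
principle conclude the proof.
\end{proof}

\subsection{A lower bound for the energy}\label{lower}

\begin{Lemma}\label{lowerlemma}
If $R$ is large and $\infty$ is suitably chosen, then $E(0)\geqslant ck\log R$.
\end{Lemma}

\begin{proof}
The open balls of radius $\sqrt R/2$ about the discs of Lemma~\ref{system}(iii)
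are disjoint. The total perimeter, the number of centres and $\sum|K(U)|$ are all
$O(m)$. So for at least half of these discs $U$, the curvature $|K(U)|$, the
perimeter in the ball and the number of centres in the ball are all $O(1)$.

Select these discs, dropping one if all charged discs have been selected. Since
$m\geqslant2$, at least $ck$ remain. Put $\infty$ in a charged disc that is not
selected.

Let $U$ be selected and $D_s=\{d(\cdot,U)\leqslant s\}$. Let $J$ be the set of
$s\in[1,\sqrt R/3]$ that differ by more than $6$ from the distance from $U$ to
every centre. Its complement in that interval has measure $O(1)$.

For almost every $s\in J$, the boundary $\partial D_s$ misses the discs and is at
distance more than $4$ from $H$. So it lies in $Y$, and
$\widetilde Q(D_s)=Q(D_s)$. Apply \eqref{GB} to $Y\cap D_s$, and the
Gauss--Bonnet formula to $D_s$, which does not contain $\infty$. This gives
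\[
Q(D_s)=-\sum_{\gamma\subset\partial D_s}\bigl(\operatorname{turning}(\gamma)-2\pi\iota(\gamma)\bigr)
=K(D_s)=K(U).
\]

Define
\[
\varphi_U(x)=\operatorname{sign}K(U)\int_J\mathbf 1_{D_s}(x)\,\frac{ds}s .
\]
As $|K(U)|\geqslant\pi$, we have $\widetilde Q(\varphi_U)\geqslant c\log R$. The
function $\varphi_U$ is Lipschitz and constant on each disc. Lemma~\ref{fiala}
gives $\ell(s)\leqslant Cs$ on $J$, so
\[
\mathcal D_0(\varphi_U)=\int_J\ell(s)\,\frac{ds}{s^2}\leqslant C\log R .
\]
The functions $\varphi_U$ have disjoint supports. Using their sum as a test
function proves the lemma.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $R$ so large that Lemmas \ref{upper} and \ref{lowerlemma} contradict each
other. Then ($*$) fails. Apply Lemma~\ref{closing}, undo the rescaling and use
\eqref{scale}. We find that every half-translation sphere of area $1$ with at
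most $n$ singular points has a cylinder of height at least $h_0=n^{-A_2}$, with
$A_2$ absolute.

To control the area as well, call a cylinder \emph{tall} if its height exceeds
its circumference.If two cylinders cross, the height of each is at most the circumference of the
other. So the tall cylinders are disjoint, and there are at most $n$ of them. If
one has area at least $\alpha=h_0^2/(4n)$, its height is at least $\sqrt\alpha$
and we are done.

Otherwise, shorten each tall cylinder until its height equals its circumference,
which is less than $\sqrt\alpha$. The new sphere has area at least $1/2$, so it
has a cylinder of height at least $h_0/\sqrt2>\sqrt\alpha$. This cylinder is not
one of the shortened ones and cannot cross them. It is therefore a cylinder of
$S$ that is not tall, and its area is at least $h_0^2/2$.

Finally, the quotient of a hyperelliptic translation surface by its involution is
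a half-translation sphere of half the area. Marking the $2g+2$ branch points, it
has at most $3g+1$ singular points. Its cylinders lift to cylinders of at least
the same height and area.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Put $\alpha=n^{-A}$, and consider only cylinders of area at least $\alpha$. Write
$v$ for the holonomy vector of a cylinder, so that $|v|\geqslant s$.

Let $T\geqslant1$ and let $\theta$ be a direction. Contract that direction by $T$,
expand the perpendicular one by $T$, and apply Theorem~\ref{main}. We find a
cylinder with $|v|\leqslant T/\alpha$ and
$|\sin\angle(v,\theta)|\leqslant1/(\alpha T|v|)$. A given cylinder serves for a
set of $\theta$ of measure at most $\pi/(\alpha T|v|)$. Hence
\[
\sum_{|v|\leqslant T/\alpha}\frac1{|v|}\geqslant\alpha T .
\]

Two distinct cylinders through a common point make an angle at least
$\alpha/(|v||v'|)$. Among the cylinders through one point with
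$|v|\leqslant\lambda$, the intervals of directions of radius
$\alpha/(2\lambda|v|)$ are therefore disjoint. So for these cylinders
$\sum1/|v|\leqslant\pi\lambda/\alpha+1/s$, where the last term covers the case of
a single cylinder. Integrating over the point gives
\[
\sum_{|v|\leqslant\lambda}\frac1{|v|}\leqslant\frac{\pi\lambda}{\alpha^2}+\frac1{\alpha s}.
\]

Take $T\geqslant4/(\alpha^2s)$, which exceeds $1$ since $s\leqslant1/\alpha$, and
take $\lambda=\alpha^3T/(4\pi)$. The last sum is then at most $\alpha T/2$. So at
least $\lambda\alpha T/2$ cylinders have $\lambda<|v|\leqslant T/\alpha$. With
$L=T/\alpha$, this says that $N_{\rm cyl}(L)\geqslant\alpha^6L^2/(8\pi)$ for all
$L\geqslant4/(\alpha^3s)$.
\end{proof}

\section{Concluding remarks}

The exponents are effective, but we have not tried to compute them. The staircase
shows that the height in Theorem~\ref{main} must decay like a power of $n$. It
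says nothing about the circumference, and we do not know whether hyperelliptic
surfaces of area $1$ always carry a regular closed geodesic of bounded length.

In higher genus two ingredients fail. The energy of a fixed charge is no longer
harmonic, because the Green function involves the period matrix. Moreover the
Euler characteristic of a subsurface is no longer bounded by its number of
boundary curves, as Lemma~\ref{cut} requires. Whether every translation surface
of area $1$ has a regular closed geodesic of length polynomial in the genus
remains open.

\end{document}
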